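\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{\pm1\}}
\newcommand{\bn}{\{\pm1\}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\rv{x}}
\newcommand{\bmm}{\rv{m}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Localize}{\textnormal{\textsc{Localize}}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
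\newcommand{\Pick}{\textnormal{\textsc{Pick}}}
\newcommand{\Root}{\textnormal{\textsc{Root}}}
\newcommand{\Eval}{\textnormal{\textsc{Evaluate}}}

\title{Reconstructing Decision Trees at Nearly Quadratic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\bn\to\bits$ be $\opt$-close to a decision tree of size $s$. For every constant $\gamma>0$, we show how to use queries to $f$ to evaluate a fixed decision tree $T$ such that:
\begin{itemize}
\item[$\circ$] $T$ has size $s^{O((\log s)^{1+\gamma}/\eps^{2+\gamma})}$;
\item[$\circ$] $\dist(f,T)\le\opt+\eps$;
\item[$\circ$] One evaluation takes $\poly((\log s)/\eps)\cdot\log n$ queries and $\poly((\log s)/\eps)\cdot n\log n$ time.
\end{itemize}
The previous guarantee, due to Blanc, Lange, and Tan, was size $s^{O((\log s)^2/\eps^3)}$ and error $O(\opt)+\eps$. At a slightly superpolynomial cost in $(\log s)/\eps$, our size bound improves further to $s^{\tilde O((\log s)/\eps^2)}$. Tolerant testing of decision trees improves in the same way.

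We also show that the ideal guarantee is out of reach: unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no reconstruction algorithm with running time $\poly(n,\log s)$ achieves size $\poly(s)$.
\end{abstract}

\section{Introduction}

A \emph{reconstruction algorithm} for decision trees has query access to a function $f$. It must answer evaluation requests according to a single small decision tree that is close to $f$, while spending far less time than it would take to write that tree down. Reconstruction was introduced by Ailon, Chazelle, Comandur, and Liu~\cite{ACCL08}, and the first algorithm for decision trees is due to Blanc, Lange, and Tan~\cite{BLT22}. Let $\opt_s$ be the distance from $f$ to the nearest size-$s$ tree. Their algorithm uses $\poly((\log s)/\eps)\cdot\log n$ queries per evaluation, and its tree has depth $O(((\log s)/\eps)^3)$ and error $O(\opt_s)+\eps$.

The cubic exponent is a cost of handling noise. If $f$ is exactly a size-$s$ tree and $\eps$ is constant, then repeatedly querying the most influential variable already gives size $2^{O((\log s)^2)}$~\cite{BLT20}. We show that this cost can be almost entirely avoided.

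\subsection{Our contributions}

Our main result brings the exponent arbitrarily close to $2$ and removes the constant in front of $\opt_s$.

\begin{theorem}[Main result]\label{thm:main}
Fix a constant $\gamma>0$. There is a randomized algorithm that takes $s\ge2$, $\eps\in(0,1)$, and query access to any $f:\bn\to\bits$, and evaluates a fixed decision tree $T$ with the following properties.
\begin{itemize}
\item[$\circ$] $T$ has depth $O(((\log s)/\eps)^{2+\gamma})$, and hence size $s^{O((\log s)^{1+\gamma}/\eps^{2+\gamma})}$.
\item[$\circ$] $\dist(T,f)\le\opt_s+\eps$ w.h.p.
\item[$\circ$] One evaluation of $T$ takes $\poly((\log s)/\eps)\cdot\log n$ queries and $\poly((\log s)/\eps)\cdot n\log n$ time.
\end{itemize}
Moreover, let $k=4(\log s)/\eps$. If the factor $\poly((\log s)/\eps)$ is replaced by $k^{O(\log\log k)}$, then the depth can be made $\tilde O(k^2)$, and hence the size $s^{\tilde O((\log s)/\eps^2)}$.
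\end{theorem}

Both statements are special cases of one tradeoff, Theorem~\ref{thm:tradeoff}. The algorithm is local in the sense of~\cite{SS10}: the tree depends only on $f$, the parameters, and a short random seed, and not on earlier requests.

\subsubsection{Implications of Theorem~\ref{thm:main} and further results}

Since we lose no constant factor in the error, we obtain a tester that is tolerant at every distance.

\begin{corollary}[Tolerant testing]\label{cor:test}
Fix a constant $\gamma>0$. There is a randomized algorithm that takes $s\ge 2$, $\alpha\ge0$, $\eps\in(0,1)$, and query access to $f:\bn\to\bits$, and:
\begin{itemize}
\item[$\circ$] Uses $\poly((\log s)/\eps)\cdot\log n$ queries and $\poly((\log s)/\eps)\cdot n\log n$ time;
\item[$\circ$] Accepts w.h.p.\ when $\opt_s(f)\le\alpha$;
\item[$\circ$] Rejects w.h.p.\ when $\opt_S(f)\ge\alpha+\eps$, where $S=s^{O((\log s)^{1+\gamma}/\eps^{2+\gamma})}$.
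\end{itemize}
\end{corollary}

\paragraph{Polynomial size is unattainable.} One would most like a version of Theorem~\ref{thm:main} with size $s$, or at least $\poly(s)$. It is shown in~\cite{BLT22} that size $s$ would give a polynomial-time proper learner for decision trees. We rule out both possibilities at this level of efficiency.

\begin{theorem}[Hardness of polynomial size]\label{thm:hard}
Fix constants $C,a\ge1$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized algorithm with running time $\poly(n,\log s)$ per evaluation has the following guarantee: for all $f$ and $s$, w.h.p.\ it evaluates a tree $T$ of size at most $s^C$ with $\dist(T,f)\le a\cdot\opt_s+0.1$.
\end{theorem}

\paragraph{Other complexity measures.} As in~\cite{BLT22}, the result transfers to measures that are polynomially related to decision tree depth. We record the case of Fourier degree, for which~\cite{BLT22} obtain degree $O(d^7/\eps^2)$ and error $O(\opt_d)+\eps$.

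\begin{corollary}[Fourier degree]\label{cor:degree}
Fix a constant $\gamma>0$, and let $\opt_d$ be the distance from $f$ to the nearest boolean function of degree at most $d$. There is a randomized algorithm that evaluates a fixed $g:\bn\to\bits$ of degree $O(d^{6+\gamma}/\eps^{2+\gamma})$ with $\dist(f,g)\le\opt_d+\eps$ w.h.p. One evaluation takes $\poly(d/\eps)\cdot\log n$ queries and $\poly(d/\eps)\cdot n\log n$ time.
\end{corollary}

\subsection{Background and comparison with prior work}

\paragraph{Reconstructing and testing decision trees.} We know of no earlier improvement to the reconstruction theorem of~\cite{BLT22}. The closest later result is a tester of Bshouty and Haddad-Zaknoon~\cite{BH22}. It distinguishes size-$s$ trees from functions that are $\eps$-far from size $2^{O(\log^2(s/\eps))}$, using $\poly(s,1/\eps)$ queries. For constant $\eps$, Corollary~\ref{cor:test} comes arbitrarily close to their exponent $2$, is tolerant, and has an exponentially smaller dependence on $s$. Their tester remains better in two respects: its query complexity is independent of $n$, and its size bound depends more mildly on $\eps$. Testers with no gap in size are known with $\tilde O(s/\eps)$ queries~\cite{Bsh20}.

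\paragraph{Learning decision trees.} For a noiseless target, the most-influential-variable rule gives size $s^{O(\log s)}$, and it can require size $s^{\tilde\Omega(\log s)}$~\cite{BLT20}. Thus Theorem~\ref{thm:main} nearly matches, under arbitrary noise, what that rule achieves with no noise. A related strategy~\cite{BLT21} loses a factor proportional to the total influence of $f$, which noise can make as large as $\Omega(n)$. Blanc, Lange, Qiao, and Tan~\cite{BLQT21} learn a size-$s$ tree with error $\opt_s+\eps$, but their algorithm builds the whole tree and takes time $s^{O(\log\log s)}\cdot\poly(n)$ for constant $\eps$. They already use smoothing and influences to reach error $\opt_s+\eps$, so we regard the depth bound as the main new feature of Theorem~\ref{thm:main}.

\paragraph{Hardness.} Approximately minimizing a given decision tree is NP-hard~\cite{Sie08}. Koch, Strassle, and Tan prove hardness of learning and testing decision trees under distributions chosen by the reduction~\cite{KST23a,KST23b,KST24}. Like them, we start from a covering problem and amplify with parities. Theorem~\ref{thm:hard} concerns the uniform distribution and a polynomial gap in size, but only running times that are polylogarithmic in $s$.

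\paragraph{Origins of our techniques.} From~\cite{BLT22} we take the plan of building only one root-to-leaf path, the use of the OSSS inequality~\cite{OSSS05}, and the idea of estimating all $n$ coordinates from the same samples. Decomposing a measure through a martingale of simpler measures is Eldan's stochastic localization~\cite{Eld13,CE22}, and algorithms that read their input bits gradually were studied by Gross~\cite{Gro22}. Lemma~\ref{lem:smooth}(d) adapts the Cauchy--Schwarz argument of O'Donnell and Servedio~\cite{OS07}. Charging our queries to those of an unknown optimal tree is in the spirit of classical certificate arguments such as~\cite{Smy02}. The new ingredient is a localization that shrinks the total $L_1$ influence of a function while preserving its covariance with every shallow tree. We apply it repeatedly, much as in iteratively reweighted least squares.

\subsection{Future directions}

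Our results do not determine the best possible size, and leave the following questions open.

\begin{itemize}
\item[$\circ$] \emph{Subquadratic depth.} For constant $\eps$, the truth lies between $s^{\omega(1)}$ (if $\mathsf{NP}\not\subseteq\mathsf{BPP}$) and $s^{(\log s)^{1+o(1)}}$. Our key inequality is optimal up to logarithmic factors (Remark~\ref{rem:tight}), so depth $(\log s)^{2-\Omega(1)}$ would need a different analysis.
\item[$\circ$] \emph{Removing $\gamma$.} Can depth $\tilde O(k^2)$ be reached at cost $\poly(k)$, in place of $k^{O(\log\log k)}$?
\item[$\circ$] \emph{Query lower bounds.} Theorem~\ref{thm:hard} is about time. Is there an unconditional analogue for queries?
\end{itemize}

\paragraph{Notation.} Boldface denotes random variables, and inputs are uniform unless we say otherwise. We assume $n\ge2$, take $\log$ to base $2$, and write $a_+=\max(a,0)$ and $\dist(f,g)=\Pr[f(\bx)\ne g(\bx)]$. ``W.h.p.'' means with probability at least $0.9$. An arithmetic operation or a coin toss of given bias takes unit time.

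Trees have $\pm1$ leaves and never repeat a variable on a path. The size of a tree is its number of leaves. For a node $v$, the function $f_v$ is $f$ restricted to the inputs that reach $v$, viewed as a function of the unfixed variables. For a tree $H$, let $Q_H(x)$ be the set of variables that $H$ queries on $x$. Its \emph{average depth} is $\Delta(H)=\E|Q_H(\bx)|$. This is the entropy of the leaf that $\bx$ reaches, so $\Delta(H)\le\log s$ when $H$ has size $s$.

For $m\in(-1,1)^n$, let $\mu_m$ be the product distribution on $\bn$ with mean $m$. Its density relative to the uniform distribution is $\prod_i(1+m_ix_i)$. We write $\av{g}{m}$ and $\Cov_m$ for means and covariances under $\mu_m$, and $\lambda_i(H,m)=\Pr_{\bx\sim\mu_m}[i\in Q_H(\bx)]$. We omit $m$ from $\Cov_m$ and $\lambda_i$ when $m=0$. Finally, $D_ig(x)=\frac12(g(x^{i\to1})-g(x^{i\to-1}))$ and $\nabla g=(D_1g,\dots,D_ng)$.

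\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:test}}

Suppose $g$ is correlated with a tree $H$ of average depth $\Delta$, and let $V=\sum_i\E|D_ig|$ be its total $L_1$ influence. By the OSSS inequality, a variable sampled in proportion to $\E|D_ig|$ is queried by $H$ with probability about $1/V$ or more. About $\Delta V$ such queries therefore exhaust $H$. If $g$ is obtained from $f$ by the usual noise operator, the relevant part of $V$ can be as large as $\Delta^2$, which leads to depth $\Delta^3$. We bring $V$ down to nearly $\Delta$. The proof has two components.

\begin{itemize}
\item[$\circ$] A structural lemma (Section~\ref{sec:structural}) replaces $V$ by roughly $\sqrt{\Delta V}$, while almost preserving the covariance with every tree of average depth $\Delta$. It smooths each variable by a different, adaptively chosen amount.
\item[$\circ$] An algorithmic component (Section~\ref{sec:algorithmic}) shows that $r$ applications of this lemma can be simulated with $\Delta^{O(r)}\log n$ queries. They reduce $V$ to roughly $\Delta^{1+2^{-r}}$.
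\end{itemize}

Throughout this section $K\ge2$ is an integer, which will be of order $(r+1)(\log s)/\eps$, and
\[
L=1+\lceil\ln K\rceil,\qquad W=K^3,\qquad N=KLW.
\]

\subsection{Structural component of Theorem~\ref{thm:main}}\label{sec:structural}

We use the two-function OSSS inequality in the following form. For completeness we include the short inductive proof.

\begin{lemma}[\cite{OSSS05}]\label{lem:osss}
For every tree $H$, function $g:\bn\to\mathbb R$, and $m\in(-1,1)^n$,
\[
|\Cov_m(H,g)|\le\sum_{i=1}^n\lambda_i(H,m)\,(1-m_i^2)\,\av{|D_ig|}{m}.
\]
\end{lemma}

\begin{proof}
If $H$ is a leaf, both sides vanish. Otherwise, let $x_i$ be the root variable and $H_+,H_-$ the subtrees, viewed as functions on $\bn$ that ignore $x_i$. With $p_\pm=(1\pm m_i)/2$ we have $H=p_+H_++p_-H_-+(x_i-m_i)D_iH$. Hence
\[
\Cov_m(H,g)=p_+\Cov_m(H_+,g)+p_-\Cov_m(H_-,g)+(1-m_i^2)\av{D_iH\cdot D_ig}{m}.
\]
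Now apply induction, using $|D_iH|\le1$, $\lambda_i(H,m)=1$, $\lambda_i(H_\pm,m)=0$, and, for $j\neq i$, $\lambda_j(H,m)=p_+\lambda_j(H_+,m)+p_-\lambda_j(H_-,m)$.
\end{proof}

Derivatives smaller than $1/K$ will be harmless, so we discount them.

\begin{definition}[Gradient mass]
For $g:\bn\to[-1,1]$, let
\[
u_g(x)=1+\sum_{i=1}^n\big(|D_ig(x)|-1/K\big)_+\qquad\text{and}\qquad U(g)=\E[u_g(\bx)].
\]
\end{definition}

Since $(a-1/K)_+\le Ka^2/4$ for all $a$, we have
\begin{equation}\label{eq:mass}
u_g(x)\le1+\min\Big\{\|\nabla g(x)\|_1,\ \tfrac K4\|\nabla g(x)\|_2^2\Big\}.
\end{equation}

\subsubsection{Smoothing by a localization}

Let $\rho_j=j/(j+1)$, and let $\mathcal M=\{\pm\rho_j:0\le j\le K\}^n$. For $m\in\mathcal M$, the \emph{precision} $\kappa_i=\kappa_i(m)$ of coordinate $i$ is the index $j$ with $|m_i|=\rho_j$. Define also $\xi_i=\xi_i(m,x)=m_i/(1+m_ix_i)$. Direct calculation gives
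\begin{equation}\label{eq:grid}
1-m_i^2\le\frac{2}{\kappa_i+1},\qquad \frac{m_i^2}{1-m_i^2}\le\frac{\kappa_i}{2},\qquad |\xi_i|\le\kappa_i .
\end{equation}

\begin{definition}[Localization and smoothing]
A \emph{localization} is a random vector $\bmm\in\mathcal M$ such that
\begin{equation}\label{eq:loc}
\E\Big[\prod_{i=1}^n(1+\bmm_ix_i)\Big]=1\qquad\text{for all }x\in\bn.
\end{equation}
Equivalently, if we draw $\bmm$ and then $\bx\sim\mu_{\bmm}$, then $\bx$ is uniform. Under this joint distribution, the \emph{smoothing} of $g$ by $\bmm$ is
\[
\tilde g(x)=\E\big[\av{g}{\bmm}\mid\bx=x\big]=\E\Big[\av{g}{\bmm}\prod_{i=1}^n(1+\bmm_ix_i)\Big].
\]
\end{definition}

One can think of $\bmm$ as a noisy observation of $\bx$, and of $\mu_{\bmm}$ as the posterior distribution of $\bx$. The next lemma says that smoothing loses only the covariance left in the posterior, and that the gradient of $\tilde g$ is controlled by the total precision.

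\begin{lemma}[Properties of smoothing]\label{lem:smooth}
Let $\tilde g$ be the smoothing of $g:\bn\to[-1,1]$ by a localization $\bmm$, and let $\rv\xi_i=\xi_i(\bmm,\bx)$. Then $\tilde g$ takes values in $[-1,1]$, and:
\begin{itemize}
\item[(a)] $\Cov(H,g)-\Cov(H,\tilde g)=\E[\Cov_{\bmm}(H,g)]$ for every tree $H$.
\item[(b)] $D_i\tilde g(x)=\E[\av{g}{\bmm}\,\rv\xi_i\mid\bx=x]$ for all $i$ and $x$.
\item[(c)] $\|\nabla\tilde g(x)\|_2^2\le\max_i\E[\rv\xi_i^2\mid\bx=x]\le K^2$ for all $x$.
\item[(d)] $\E\|\nabla\tilde g(\bx)\|_1\le\big(\frac12\E\sum_i\kappa_i(\bmm)\big)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\tilde g$ is an average of values of $g$, and $\E\tilde g=\E g$. For (a), observe that $\E[H\tilde g]=\E[\av{H}{\bmm}\av{g}{\bmm}]$, whereas $\E[Hg]=\E[\av{Hg}{\bmm}]$. Part (b) follows from the identity $D_i\prod_j(1+m_jx_j)=\xi_i\prod_j(1+m_jx_j)$.

For $i\ne j$, applying $D_iD_j$ to~\eqref{eq:loc} gives $\E[\rv\xi_i\rv\xi_j\mid\bx=x]=0$. By (b) and Cauchy--Schwarz, every $c\in\mathbb R^n$ therefore satisfies
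\begin{equation}\label{eq:bessel}
\Big(\sum_ic_iD_i\tilde g(x)\Big)^2\le\E\Big[\Big(\sum_ic_i\rv\xi_i\Big)^2\ \Big|\ \bx=x\Big]=\sum_ic_i^2\,\E[\rv\xi_i^2\mid\bx=x].
\end{equation}
Taking $c=\nabla\tilde g(x)$ and using~\eqref{eq:grid} proves (c). Taking $c_i\in\bits$ to be the sign of $D_i\tilde g(x)$ and averaging over $x$ gives $(\E\|\nabla\tilde g(\bx)\|_1)^2\le\sum_i\E[\rv\xi_i^2]$. Finally,
\[
\E[\rv\xi_i^2\mid\bmm=m]=\frac{m_i^2}{2(1+m_i)}+\frac{m_i^2}{2(1-m_i)}=\frac{m_i^2}{1-m_i^2}\le\frac{\kappa_i}{2},
\]
which proves (d).
\end{proof}

Our starting point is the ordinary noise operator, which observes every variable at full precision.

\begin{lemma}[Initial smoothing]\label{lem:base}
Let $g_0$ be the smoothing of $f:\bn\to\bits$ by $\bmm=\rho_K\rv y$, where $\rv y\in\bn$ is uniform. Then $U(g_0)\le1+K^2/8$, and $|\Cov(H,f)-\Cov(H,g_0)|\le2\Delta(H)/K$ for every tree $H$.
\end{lemma}

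\begin{proof}
By symmetry $\E[\rv\xi_i^2\mid\bx=x]$ does not depend on $x$, so it equals $\rho_K^2/(1-\rho_K^2)\le K/2$. The first claim now follows from Lemma~\ref{lem:smooth}(c) and~\eqref{eq:mass}. By Lemma~\ref{lem:osss} and~\eqref{eq:grid}, $|\Cov_{\bmm}(H,f)|\le\frac2K\sum_i\lambda_i(H,\bmm)$. The right side has expectation $2\Delta(H)/K$, so Lemma~\ref{lem:smooth}(a) gives the second claim.
\end{proof}

\subsubsection{Reducing the gradient mass}

We now spend precision only on variables that are influential under the current posterior. These variables are supplied by a guide.

\begin{definition}[Guide]
A \emph{guide} for $g$ is a randomized procedure that takes $m\in\mathcal M$ and returns an element of $[n]\cup\{\bot\}$. Writing $\pi_i(m)$ for the probability that it returns $i\in[n]$, we require for all $m$ that
\begin{align}
W\pi_i(m)&\ge\av{|D_ig|}{m}-4/K\qquad\text{for all }i\in[n],\tag{G1}\\
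W\sum_i\pi_i(m)&\le\av{u_g}{m}.\tag{G2}
\end{align}
\end{definition}

\begin{figure}[ht]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
$\Localize(\mathcal G)$:

\smallskip
\textbf{Input:} A guide $\mathcal G$.\qquad\textbf{Output:} A random vector in $\mathcal M$.
\begin{enumerate}
\item Set $m=0$, and draw $\rv\tau$ uniformly from $\{0,\dots,N-1\}$.
\item Perform $\rv\tau$ rounds. In each round:
\begin{enumerate}
\item Draw $i\sim\mathcal G(m)$. If $i=\bot$ or $\kappa_i(m)=K$, end the round.
\item Let $\rho=\rho_{\kappa_i(m)+1}$. Replace $m_i$ by $m_i'\in\{\pm\rho\}$, choosing each value with probability $\frac12(1+m_i/m_i')$.
\end{enumerate}
\item Return $m$.
\end{enumerate}
\end{tcolorbox}
\caption{Each round of $\Localize$ raises the precision of at most one coordinate, by one.}
\label{fig:localize}
\end{figure}

In Step 2(b) of $\Localize$ (Figure~\ref{fig:localize}), the new value $m_i'$ has mean $m_i$, and no other coordinate changes. So $\prod_i(1+m_ix_i)$ is a martingale for every $x$, and the output is a localization.

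\begin{lemma}[Structural lemma]\label{lem:structural}
Let $\mathcal G$ be a guide for $g:\bn\to[-1,1]$, and let $\tilde g$ be the smoothing of $g$ by $\Localize(\mathcal G)$. Then:
\begin{itemize}
\item[$\circ$] $U(\tilde g)\le2\sqrt{KL\cdot U(g)}$;
\item[$\circ$] $|\Cov(H,g)-\Cov(H,\tilde g)|\le10\Delta(H)/K$ for every tree $H$.
\end{itemize}
\end{lemma}

\begin{proof}
For the analysis, run all $N$ rounds. Let $\bmm^{(t)}$ be the vector after $t$ rounds, so that the output is $\bmm=\bmm^{(\rv\tau)}$. At the end, draw $\bx\sim\mu_{\bmm^{(N)}}$. By the martingale property, $\bx$ is uniform. Furthermore, conditioned on the first $t$ rounds and on the guide's answer in round $t+1$, it has distribution $\mu_{\bmm^{(t)}}$.

\medskip\noindent\textbf{Gradient mass.} By (G2), the probability that round $t+1$ raises a precision is at most $\E[\av{u_g}{\bmm^{(t)}}]/W=U(g)/W$. Hence
\[
\E\sum_i\kappa_i(\bmm)\le N\cdot U(g)/W=KL\cdot U(g).
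\]
By~\eqref{eq:mass} and Lemma~\ref{lem:smooth}(d), $U(\tilde g)\le1+\sqrt{KL\cdot U(g)/2}\le2\sqrt{KL\cdot U(g)}$.

\medskip\noindent\textbf{Covariance.} Fix $m\in\mathcal M$ and consider the $i$-th term in Lemma~\ref{lem:osss}. If $\kappa_i=K$, then by~\eqref{eq:grid} this term is at most $2\lambda_i(H,m)/K$. If $\kappa_i<K$, then by~\eqref{eq:grid} and (G1) it is at most $\lambda_i(H,m)\big(\frac{2W\pi_i(m)}{\kappa_i+1}+\frac8K\big)$. Therefore
\begin{equation}\label{eq:round}
|\Cov_m(H,g)|\le\frac8K\sum_i\lambda_i(H,m)+2W\cdot P(m),
\quad\text{where}\quad P(m)=\sum_{i:\,\kappa_i<K}\frac{\pi_i(m)\,\lambda_i(H,m)}{\kappa_i+1}.
\end{equation}
Say that a round \emph{earns} $1/j$ if it raises the precision of a coordinate $i\in Q_H(\bx)$ from $j-1$ to $j$, and that it earns $0$ otherwise. By the conditional distribution of $\bx$ noted above, the expected earnings of round $t+1$ are exactly $\E[P(\bmm^{(t)})]$. On the other hand, each $i\in Q_H(\bx)$ accounts for total earnings of at most $1+\frac12+\dots+\frac1K\le L$. It follows that
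\[
\sum_{t=0}^{N-1}\E[P(\bmm^{(t)})]\le L\cdot\E|Q_H(\bx)|=L\,\Delta(H).
\]
Also $\E\sum_i\lambda_i(H,\bmm^{(t)})=\Delta(H)$ for every $t$. Averaging~\eqref{eq:round} over the stopping time $\rv\tau$,
\[
\E|\Cov_{\bmm}(H,g)|\le\frac{8\Delta(H)}K+\frac{2WL\,\Delta(H)}N=\frac{10\Delta(H)}{K}.
\]
Lemma~\ref{lem:smooth}(a) completes the proof.
\end{proof}

\subsection{Algorithmic component of Theorem~\ref{thm:main}}\label{sec:algorithmic}

\subsubsection{Query-efficient guides}

Fix $f:\bn\to\bits$ and put $g_{-1}=f$. For $t=0,1,2,\dots$ we define a localization $\mathcal L_t$, a function $g_t$, and a procedure $\Pick_t$, in that order.
\begin{itemize}
\item[$\circ$] $\mathcal L_0$ is the localization of Lemma~\ref{lem:base}, and $\mathcal L_t=\Localize(\Pick_{t-1})$ for $t\ge1$.
\item[$\circ$] $g_t$ is the smoothing of $g_{t-1}$ by $\mathcal L_t$.
\item[$\circ$] $\Pick_t$ is given in Figure~\ref{fig:pick}, with $M_0=\lceil2K^4\ln(2nW)\rceil$ and $M_t=N^2K^2W$ for $t\ge1$.
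\end{itemize}
Each $g_t$ is a fixed function, since its definition averages over all the randomness of $\mathcal L_t$. In particular, estimation errors inside $\Pick_{t-1}$ are already part of the definition of $g_t$.

\begin{figure}[ht]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
$\Sample_t(x)$:

\smallskip
\textbf{Input:} A point $x\in\bn$.\qquad\textbf{Output:} A vector in $\mathcal M$ and a bit.
\begin{enumerate}
\item Draw $m$ from $\mathcal L_t$ conditioned on $\bx=x$, and then draw $z\sim\mu_m$.
\item If $t=0$, let $b=f(z)$. Otherwise let $b$ be the bit returned by $\Sample_{t-1}(z)$.
\item Return $(m,b)$.
\end{enumerate}

$\Pick_t(m)$:

\smallskip
\textbf{Input:} A vector $m\in\mathcal M$.\qquad\textbf{Output:} An element of $[n]\cup\{\bot\}$.
\begin{enumerate}
\item Draw $x\sim\mu_m$, and run $\Sample_t(x)$ independently $M_t$ times.
\item For each $i$, let $G_i$ be the average of $b\cdot\xi_i(m',x)$ over the returned pairs $(m',b)$, and let $w_i=(|G_i|-2/K)_+$.
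\item If $\sum_iw_i>W$, return $\bot$. Otherwise return each $i$ with probability $w_i/W$, and return $\bot$ with the remaining probability.
\end{enumerate}
\end{tcolorbox}
\caption{$\Pick_t$ estimates the gradient of $g_t$ at a random point and samples a coordinate from it.}
\label{fig:pick}
\end{figure}

Step 1 of $\Sample_t$ can be carried out exactly. Conditioning on $\bx=x$ multiplies the probability of each $m$ by $\prod_i(1+m_ix_i)$. For $t=0$, we therefore set each $m_i$ independently to $\rho_Kx_i$ with probability $(1+\rho_K)/2$, and to $-\rho_Kx_i$ otherwise. For $t\ge1$, we run $\Localize(\Pick_{t-1})$ with one change: in Step 2(b), the probability of $m_i'$ is multiplied by
\[
\frac{1+m_i'x_i}{1+m_ix_i}.
\]
The two new probabilities sum to $1$, because $m_i'$ had mean $m_i$. Along any execution these factors telescope to $\prod_i(1+m_ix_i)$ for the final vector $m$, as required.

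\begin{lemma}[Analysis of $\Pick_t$]\label{lem:pick}
For every $t\ge0$, the procedure $\Pick_t$ is a guide for $g_t$. One call takes $K^{O(t+1)}\log n$ queries to $f$ and $K^{O(t+1)}n\log n$ time.
\end{lemma}

\begin{proof}
By induction on $t$, the output $(\bmm,\rv b)$ of $\Sample_t(x)$ satisfies $\E[\rv b\mid\bmm]=\av{g_{t-1}}{\bmm}$, and hence $\E[\rv b]=g_t(x)$. By Lemma~\ref{lem:smooth}(b), the vector $\rv b\cdot\xi(\bmm,x)$ is then an unbiased estimate of $\nabla g_t(x)$.

Fix the point $x$ drawn in Step 1 of $\Pick_t$. Call the estimate $\rv G$ \emph{good} if $\|\rv G-\nabla g_t(x)\|_\infty\le1/K$. We claim that it is good with probability at least $1-1/W$.
\begin{itemize}
\item[$\circ$] If $t=0$, then $|\xi_i|\le K$. By Hoeffding's inequality and a union bound, the failure probability is at most $2n\exp(-M_0/(2K^4))\le1/W$.
\item[$\circ$] If $t\ge1$, then $\|\xi\|_2\le\sum_i\kappa_i\le N$, so $\E\|\rv G-\nabla g_t(x)\|_2^2\le N^2/M_t$. By Markov's inequality, the failure probability is at most $N^2K^2/M_t=1/W$.
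\end{itemize}
When the estimate is good,
\[
\big(|D_ig_t(x)|-3/K\big)_+\le w_i\le\big(|D_ig_t(x)|-1/K\big)_+.
\]
In that case $\sum_iw_i\le u_{g_t}(x)-1\le K^3/4\le W$, by~\eqref{eq:mass} and Lemma~\ref{lem:smooth}(c). Since $|D_ig_t|\le1$, we obtain
\begin{align*}
W\cdot\Pr[\Pick_t\text{ returns }i\mid x]&\ge(1-1/W)\big(|D_ig_t(x)|-3/K\big)_+\ge|D_ig_t(x)|-4/K,\\
W\cdot\Pr[\Pick_t\text{ does not return }\bot\mid x]&\le(u_{g_t}(x)-1)+W\cdot(1/W)=u_{g_t}(x).
\end{align*}
Averaging over $x\sim\mu_m$ gives (G1) and (G2).

Let $q_t$ bound the number of queries made by $\Sample_t$. Then $q_0=1$ and $q_t\le(NM_{t-1}+1)q_{t-1}$, and $\Pick_t$ makes at most $M_tq_t$ queries. All parameters are $K^{O(1)}$, apart from a single factor of $\log n$ in $M_0$. This gives the query bound. The same recurrence bounds the number of procedure calls, and each call accounts for $O(n)$ time.
\end{proof}

\subsubsection{Choosing a root}

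Combining the two components, we can find a variable that is likely to be queried by \emph{every} shallow tree correlated with $f$. For an integer $r\ge0$, let
\[
B=4KL\cdot K^{2^{-r}}.
\]
The procedure $\Root(f)$ runs $\Pick_r(0)$ independently $J=\lceil W/B\rceil$ times and returns the first answer other than $\bot$. If there is none, it returns the first variable of $f$.

\begin{lemma}[Root lemma]\label{lem:root}
For every $f:\bn\to\bits$, the output $\rv i$ of $\Root(f)$ satisfies
\[
|\Cov(H,f)|\le2B\cdot\E[\lambda_{\rv i}(H)]+\frac{(10r+6)\,\Delta(H)}K\qquad\text{for every tree }H.
\]
The procedure takes $K^{O(r+1)}\log n$ queries and $K^{O(r+1)}n\log n$ time.
\end{lemma}

\begin{proof}
The cost follows from Lemma~\ref{lem:pick}, since $J\le W$. Lemma~\ref{lem:base} gives $U(g_0)\le4KL\cdot K$. By Lemmas~\ref{lem:structural} and~\ref{lem:pick} and induction, $U(g_t)\le4KL\cdot K^{2^{-t}}$ for all $t$. In particular $U(g_r)\le B$. Adding up the losses in covariance, we also have
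\begin{equation}\label{eq:loss}
|\Cov(H,f)-\Cov(H,g_r)|\le(10r+2)\,\Delta(H)/K.
\end{equation}

Let $\pi_i$ be the probability that $\Pick_r(0)$ returns $i$, and let $\pi=\sum_i\pi_i$. By (G2), $\pi\le B/W$. We have $\Pr[\rv i=i]\ge\pi_i\sum_{j=0}^{J-1}(1-\pi)^j$. If $B\ge W$, the sum equals $1\ge W/B$. If $B<W$, it is at least $\frac WB\big(1-(1-B/W)^J\big)\ge\frac W{2B}$. In both cases (G1) yields
\[
\E|D_ig_r(\bx)|\le W\pi_i+4/K\le2B\cdot\Pr[\rv i=i]+4/K.
\]
By Lemma~\ref{lem:osss} with $m=0$, it follows that $|\Cov(H,g_r)|\le2B\cdot\E[\lambda_{\rv i}(H)]+4\Delta(H)/K$. Combining this with~\eqref{eq:loss} proves the lemma.
\end{proof}

\begin{remark}[The root lemma is nearly tight]\label{rem:tight}
For $r=\lceil\log\log K\rceil$ we have $B=O(K\log K)$. No procedure can do much better, however many queries it makes. Benjamini, Schramm, and Wilson~\cite{BSW05} construct a balanced $f$ and a distribution over trees $\rv H$ computing it such that $\E[\lambda_i(\rv H)]=O(\sqrt{(\log n)/n})$ for every $i$. Thus $\E[\Delta(\rv H)]=O(\sqrt{n\log n})$. Take $K$ to be a large constant times $(r+1)\sqrt{n\log n}$, and average the inequality of Lemma~\ref{lem:root} over $\rv H$. This forces $B=\Omega(\sqrt{n/\log n})=\tilde\Omega(K)$.
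\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:main}}

We prove the following more general statement.

\begin{theorem}[Tradeoff between depth and efficiency]\label{thm:tradeoff}
Let $r\ge0$ and $s\ge2$ be integers, let $\eps,\delta\in(0,1)$, and set $K=\lceil20(r+1)(\log s)/\eps\rceil$. There is a randomized algorithm that, with query access to any $f:\bn\to\bits$, evaluates a tree $T$ determined by $f$ and a random seed, such that:
\begin{itemize}
\item[$\circ$] $T$ has depth $O(K^{2+2^{-r}}\log K)$ for every seed;
\item[$\circ$] $\dist(T,f)\le\opt_s+\eps$ with probability at least $1-\delta$;
\item[$\circ$] One evaluation takes $q=K^{O(r+1)}\log n\cdot\log^2(2/\delta)$ queries and $O(qn)$ time.
\end{itemize}
\end{theorem}

Let $D=\lceil BK\rceil=O(K^{2+2^{-r}}\log K)$. A seed $\omega=(\omega_0,\dots,\omega_D)$ consists of $D+1$ independent blocks of randomness. For a fixed seed, the variable that $\Eval$ (Figure~\ref{fig:eval}) chooses at a node depends only on that node, and so does the label of a leaf. Hence $\Eval$ computes a decision tree $T_\omega$ of depth at most $D$.

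\begin{figure}[ht]
\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
$\Eval(f,\omega,x)$:

\smallskip
\textbf{Input:} Query access to $f$, a seed $\omega$, and $x\in\bn$.\qquad\textbf{Output:} The value $T_\omega(x)$.
\begin{enumerate}
\item Let $v$ be the empty restriction.
\item For $j=0,\dots,D-1$: if $v$ leaves some variable unfixed, run $\Root(f_v)$ with randomness $\omega_j$ to obtain an unfixed variable $i$, and extend $v$ by the value $x_i$.
\item Using randomness $\omega_D$, compute the average $\hat a_v$ of $f_v$ on $K^2$ uniform inputs. Return $1$ if $\hat a_v\ge0$, and $-1$ otherwise.
\end{enumerate}
\end{tcolorbox}
\caption{$\Eval$ builds only the path of $T_\omega$ that $x$ follows.}
\label{fig:eval}
\end{figure}

\begin{lemma}[Correctness of $\Eval$]\label{lem:correct}
With probability at least $1/2$ over $\rv\omega$, we have $\dist(T_{\rv\omega},f)\le\opt_s+\eps/2$.
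\end{lemma}

\begin{proof}
Let $H$ be a size-$s$ tree with $\dist(H,f)=\opt_s$. For a restriction $v$, let $H_v$ be the tree obtained from $H$ by answering its queries to the variables fixed by $v$. On an input $x$ consistent with $v$, it queries exactly the unfixed variables of $Q_H(x)$.

Run $\Eval$ on a uniform input $\bx$. Let $\rv v_j$ be the restriction after $j$ steps, let $\rv i_j$ be the variable chosen at $\rv v_j$ (if any), and let $\rv\ell=\rv v_D$. Define
\[
c_j(\omega)=\E_{\bx}\big|\Cov(H_{\rv v_j},f_{\rv v_j})\big|.
\]
Conditioned on $\rv\omega_0,\dots,\rv\omega_{j-1}$ and $\rv v_j$, the input $\bx$ is uniform on the subcube $\rv v_j$ and independent of $\rv\omega_j$. Applying Lemma~\ref{lem:root} to $f_{\rv v_j}$ and $H_{\rv v_j}$ and averaging gives
\[
\E[c_j(\rv\omega)]\le2B\cdot\Pr[\rv i_j\in Q_H(\bx)]+\frac{(10r+6)\,\Delta(H)}K.
\]
(If $\rv v_j$ fixes every variable, the covariance is $0$ and there is nothing to prove.) The variables $\rv i_j$ are distinct, so $\sum_j\Pr[\rv i_j\in Q_H(\bx)]\le\Delta(H)$. Since $D\ge BK$, the average $c(\omega)=\frac1D\sum_{j<D}c_j(\omega)$ satisfies
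\begin{equation}\label{eq:avgcov}
\E[c(\rv\omega)]\le\frac{(10r+8)\log s}{K}.
\end{equation}

Now fix $\omega$, and write $a_v=\E[f_v]$. For every $j$,
\[
1-2\,\opt_s=\E[Hf]\le\E_{\bx}|a_{\rv v_j}|+c_j(\omega)\le\E_{\bx}|a_{\rv\ell}|+c_j(\omega).
\]
The last step holds because $a_v$ is an average of $a_\ell$ over the leaves $\ell$ below $v$. A leaf $\ell$ labeled with the sign of $a_\ell$ has conditional error $\frac12(1-|a_\ell|)$. The wrong label adds $|a_\ell|$ to this, and it can be chosen only when $|a_\ell|\le|\hat a_\ell-a_\ell|$. Averaging over $j$, we conclude that
\[
\dist(T_\omega,f)\le\opt_s+X(\omega),\qquad\text{where}\quad X(\omega)=\tfrac12c(\omega)+\E_{\bx}|\hat a_{\rv\ell}-a_{\rv\ell}|\ge0.
\]
The leaf $\rv\ell$ is independent of $\rv\omega_D$, so the second term of $X$ has expectation at most $1/K$. By~\eqref{eq:avgcov}, $\E[X(\rv\omega)]\le5(r+1)(\log s)/K\le\eps/4$. Markov's inequality finishes the proof.
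\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Draw $R=\lceil\log(2/\delta)\rceil$ independent seeds. By Lemma~\ref{lem:correct}, except with probability $\delta/2$, one of their trees has error at most $\opt_s+\eps/2$. Estimate the error of each tree on $O(\log(2/\delta)/\eps^2)$ uniform inputs. Except with probability $\delta/2$, all $R$ estimates are accurate to within $\eps/4$. Let $T$ be the tree with the smallest estimate, breaking ties by index. Then $\dist(T,f)\le\opt_s+\eps$ with probability at least $1-\delta$.

We include the randomness of this selection in the seed. The selection can then be repeated identically on every request, and no state needs to be stored. In total there are $O(\log^2(2/\delta)/\eps^2)$ calls to $\Eval$. Each makes at most $D=K^{O(1)}$ calls to $\Root$ and $K^2$ further queries, so Lemma~\ref{lem:root} gives the stated cost.
\end{proof}

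\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\gamma\le1$. Apply Theorem~\ref{thm:tradeoff} with $\delta=0.01$ and the constant $r=\lceil\log(2/\gamma)\rceil$. Then $K=O((\log s)/\eps)$, and the depth is $O(K^{2+\gamma/2}\log K)=O(K^{2+\gamma})$.

For the last claim, take $r=\lceil\log\log k\rceil$. Then $K=O(k\log\log k)$ and $K^{2^{-r}}=O(1)$. The depth is $O(k^2\log k\,(\log\log k)^2)$, and $K^{O(r+1)}=k^{O(\log\log k)}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:test}}

Run the algorithm of Theorem~\ref{thm:main} with accuracy $\eps/3$ and $\delta=0.01$, and let $S$ be the resulting size bound. Using $O(1/\eps^2)$ evaluations, estimate $\dist(T,f)$ to within $\eps/4$ with probability $0.99$. Accept if the estimate is at most $\alpha+2\eps/3$.

If $\opt_s\le\alpha$, then $\dist(T,f)\le\alpha+\eps/3$ with probability $0.99$, so we accept w.h.p. If $\opt_S\ge\alpha+\eps$, then $\dist(T,f)\ge\alpha+\eps$ for every seed, so we reject w.h.p.\qed

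\section{Proof of Corollary~\ref{cor:degree}}

\begin{fact}[\cite{Mid04}]
Every boolean function of Fourier degree at most $d$ is computed by a decision tree of depth $O(d^3)$.
\end{fact}

Hence $\opt_s\le\opt_d$ for some $s=2^{O(d^3)}$. Apply Theorem~\ref{thm:main} with this $s$, and with $\gamma/3$ in place of $\gamma$. The resulting tree has error at most $\opt_d+\eps$ w.h.p., and its depth is $O((d^3/\eps)^{2+\gamma/3})=O(d^{6+\gamma}/\eps^{2+\gamma})$. The Fourier degree of a tree is at most its depth.\qed

\section{Proof of Theorem~\ref{thm:hard}}

We show that even the following very coarse testing problem is hard.

\begin{theorem}[Hardness of testing with a polynomial gap]\label{thm:gap}
Fix constants $C\ge1$ and $\eta>0$. Given a circuit for $f:\bn\to\bits$ and an integer $d$ in unary, it is NP-hard to distinguish $\opt_s(f)\le\eta$ from $\opt_{s^C}(f)\ge\frac12-\eta$, where $s=2^d$.
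\end{theorem}

Theorem~\ref{thm:hard} follows. Take $\eta=0.1/a$ and run the hypothetical algorithm on $f$, answering its queries with the circuit. In the first case its tree has error at most $0.2$ w.h.p. In the second case every tree of size $s^C$ has error at least $0.4$. A constant number of evaluations on random inputs distinguishes the two cases, in time $\poly(n,d)$ times the size of the circuit.

We reduce from vertex cover in uniform hypergraphs. Dinur, Guruswami, Khot, and Regev prove that this problem is NP-hard to approximate within any constant factor less than $h-1$ in $h$-uniform hypergraphs. We use the following gap form.

\begin{fact}[\cite{DGKR05}]\label{fact:vc}
For every constant $A\geq 1$ there is a constant $h$ for which the following is NP-hard. Given an $h$-uniform hypergraph and an integer $c\ge1$, distinguish the case in which it has a vertex cover of size at most $c$ from the case in which every vertex cover has size greater than $Ac$.
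\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $1/\eta$ is an integer. Apply Fact~\ref{fact:vc} with $A=8C/\eta^2$. Let the hypergraph have vertex set $[V]$ and edge set $\mathcal E$. By adding isolated vertices we may assume that $V\ge2$ is a power of two. We may also assume that $c\le V$.

Give each vertex $u$ its own \emph{block} of $\log V$ input variables. Let $Y_u\in\{0,1\}$ indicate that all of them equal $1$, so that $\Pr[Y_u=1]=1/V$. Define
\[
F=(-1)^{\sum_{e\in\mathcal E}\prod_{u\in e}Y_u}.
\]
Let $f$ be the product of $R=V^h/\eta$ copies of $F$ on disjoint sets of variables, and let $d=4cR/\eta$. Since $h$ is constant, this reduction takes polynomial time.

\medskip\noindent\textbf{Case 1: there is a cover of size at most $c$.} A bit $Y_u$ can be evaluated with at most $2$ queries in expectation, by reading its block until a $-1$ appears. To compute $F$, first evaluate $Y_u$ for every $u$ in the cover. If they are all $0$, then $F=1$. Otherwise, which happens with probability at most $c/V$, evaluate all the remaining $Y_u$. The expected number of queries is at most $2c+(c/V)\cdot2V=4c$.

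So $f$ is computed by a tree of average depth at most $4cR=\eta d$. Truncating this tree at depth $d$ gives size at most $2^d$ and, by Markov's inequality, error at most $\eta$.

\medskip\noindent\textbf{Case 2: every cover has size greater than $Ac$.} Let $H$ be a tree of size at most $s^C$, so that $\Delta(H)\le Cd$. Call a leaf \emph{shallow} if its depth is at most $AcR/2$. By Markov's inequality, a uniform input reaches a leaf that is not shallow with probability at most $2Cd/(AcR)=\eta$.

Fix a shallow leaf $\ell$. In at least $R/2$ of the copies, the path to $\ell$ touches at most $Ac$ blocks. In each such copy the touched blocks do not form a cover, so some edge $e$ has none of its blocks touched. Fix the other blocks of this copy arbitrarily. The exponent in the definition of $F$ becomes a multilinear polynomial over $\mathbb F_2$ in $(Y_u)_{u\in e}$. The monomial $\prod_{u\in e}Y_u$ has coefficient $1$, because no other edge contains $e$. So $F$ is a nonconstant function of these $h$ bits. Every assignment to them has probability at least $V^{-h}$, and hence the mean of this copy, conditioned on $\ell$, has absolute value at most $1-2V^{-h}$.

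The copies are independent conditioned on $\ell$, so
\[
|\E[f_\ell]|\le(1-2V^{-h})^{R/2}\le e^{-1/\eta}\le\eta.
\]
Summing over all leaves gives $\E[Hf]\le2\eta$, which means that $\dist(H,f)\ge\frac12-\eta$.
\end{proof}

\end{document}
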